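\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title[Covering multiplicities of conjugacy classes]{Sharp covering multiplicities for conjugacy classes of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller, Lifshitz, and Sheinfeld proved that if $\sigma\in S_n$ has at most $n^{2/5-\epsilon}$ cycles, then every even permutation is a product of two conjugates of $\sigma$. Together with Marmor, they recently extended this to a linear number of cycles. We determine how many such factorizations are guaranteed. If $\sigma$ has $k\le n/\log^{30}n$ cycles, then \emph{every} even permutation has at least $(1-o(1))e^{-(2+o(1))k^2/n}$ times the average number of factorizations, and this is attained for each such $k$. We also prove a version for normal sets.

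The proof places the short cycles by a random greedy process, and shows that the long cycles may then be replaced by a single cycle. Products with many fixed points are handled by a positivity property of characters.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of ways to write an even permutation as a product of two elements of a large conjugacy class.

\subsection{Squares of normal subsets of symmetric groups}

A set $A\subseteq S_n$ is \emph{normal} if it is a union of conjugacy classes, and its \emph{density} is $\mu(A)=|A|/n!$. An old problem asks which normal sets satisfy $A^2\supseteq A_n$. Bertram~\cite{Ber} showed that for the class of a single cycle, the length $\lfloor 3n/4\rfloor$ is the threshold. Larsen and Shalev treated all classes with at most $n^{1/128}$ cycles~\cite{LS09}, and then all classes with at most $n^{1/4-\epsilon}$ cycles~\cite{LS08}. (Fixed points always count as cycles.) Keller, Lifshitz, and Sheinfeld went further by means of hypercontractivity.

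\begin{thm}[{\cite[Theorems 1.3 and 1.4]{KLS}}]\label{thm:KLS}
Fix $\epsilon>0$ and let $n$ be large. If $\sigma\in S_n$ has at most $n^{2/5-\epsilon}$ cycles, then $(\sigma^{S_n})^2=A_n$. If $A\subseteq S_n$ is normal and $\mu(A)\ge e^{-n^{2/5-\epsilon}}$, then $A^2\supseteq A_n$.
\end{thm}

Using also work of Dona~\cite{Dona}, Keller, Lifshitz, Marmor, and Sheinfeld reached the correct order of magnitude.

\begin{thm}[\cite{KLMS}]\label{thm:KLMS}
There is $c>0$ such that for large $n$, every $\sigma\in A_n$ with at most $cn$ cycles satisfies $(\sigma^{A_n})^2\supseteq A_n\setminus\{1\}$.
\end{thm}

These theorems assert that a factorization exists. To count factorizations, let $A$ be a nonempty normal set inside one coset of $A_n$, and define the \emph{multiplicity} of $\tau\in A_n$ by
\[
m_A(\tau)=\frac{|A_n|}{|A|^2}\cdot\#\{(a,b)\in A\times A: ab=\tau\}.
\]
The average of $m_A$ over $A_n$ is $1$, and $A^2=A_n$ means that $\min m_A>0$.

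For the class of $n$-cycles, exact formulas for $m_A$ are due to Boccara~\cite{Boc} and Stanley~\cite{Sta}, and uniform bounds are due to Zagier~\cite{Zag}. For general classes, the estimates known to us concern special or typical $\tau$. The character bounds of~\cite{LS08} give $m_A(\tau)=1+o(1)$ for classes with at most $n^{1/4-\epsilon}$ cycles, when $\tau$ has no fixed points. Lifshitz and Marmor~\cite{LM} showed that classes of density at least $e^{-c\sqrt n\log n}$ mix in two steps, which controls $m_A(\tau)$ for most $\tau$. Liang, Xu, and Yan~\cite{LXY} obtained the limit $e^{-H^2}$ when $\sigma$ has about $H\sqrt n$ fixed points, and all other cycles of $\sigma$ and all cycles of $\tau$ have length $\Omega(\sqrt n\log n)$.

\subsubsection{Our results}

We find the least possible multiplicity, over all $\tau$ and all classes with a given number of cycles.

\begin{thm}\label{thm:cycles}
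Fix $\epsilon>0$, let $n$ be sufficiently large, and let $1\le k\le n/\log^{30}n$. If $\sigma\in S_n$ has at most $k$ cycles and $C=\sigma^{S_n}$, then
\[
m_C(\tau)\ge(1-\epsilon)\,e^{-(2+\epsilon)k^2/n}\qquad\text{for every }\tau\in A_n.
\]
Conversely, there are $\sigma$ with $k$ cycles and $\tau\in A_n$ with $m_C(\tau)\le(1+\epsilon)e^{-2k^2/n}$.
\end{thm}

So in the range of Theorem~\ref{thm:KLS}, and up to $k=o(\sqrt n)$, every even permutation receives asymptotically at least its fair share of the products. For $k\gg\sqrt n$ the product of two random elements of $C$ can be far from uniform, and the theorem gives the exact exponential order of the worst deficit. Here is the version for normal sets.

\begin{thm}\label{thm:size}
There is an absolute constant $K$ with the following property. Fix $\epsilon>0$ and $0<\alpha<1$, and let $n$ be sufficiently large. Let $A\subseteq S_n$ be a normal set inside one coset of $A_n$, with $\mu(A)\ge e^{-n^\alpha}$. Then
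\[
m_A(\tau)\ge(1-\epsilon)\exp\left(-(2+\epsilon)\frac{n^{2\alpha-1}}{\alpha^2\log^2n}\right)
\]
for every $\tau\in A_n$ that moves at least $Kn^\alpha$ points. For all other $\tau\in A_n$ the bound holds with an extra factor $e^{-6\sqrt n}$, which may be omitted if $\alpha>3/4$. For $\alpha>1/2$ the constant $2$ is best possible.
\end{thm}

Both results weaken the hypothesis of Theorem~\ref{thm:KLS} and strengthen its conclusion. Compared with Theorem~\ref{thm:KLMS}, they replace existence by a sharp count, in a range that is shorter by a power of $\log n$. We expect Theorem~\ref{thm:cycles} to hold for all $k=o(n)$, but we do not prove this. We also do not know to what extent the factor $e^{-6\sqrt n}$ is needed.

\subsection{Our methods: planting short cycles and merging long ones}

Already when $k$ exceeds $n^{1/4}$, single terms of the Frobenius character sum for $m_C(\tau)$ can be much larger than the whole sum. We therefore count the short cycles directly. Removing them by restrictions whose other components are chains is an idea of~\cite{KLS}, developed further in~\cite{KLMS}. Those papers need one good restriction. We must sum over many restrictions, and evaluate each contribution asymptotically.

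\subsubsection*{Sketch of proof for Theorem~\ref{thm:cycles}}
Let $\tau$ have $t$ fixed points. We count the $x\in C$ with $\tau x\in C$.

If $t$ is small, we first prescribe the cycles of length at most $\log^3n$ in $x$ and in $\tau x$. The factor $e^{-2k^2/n}$ arises here from a birthday problem, as in the heuristic of~\cite{LXY}. We then show that the long cycles behave like one cycle. For this we find a coset of a large abelian group among the conjugates of the contracted target, and average over it.

If $t$ is large, we show that all characters of level at most $t^2/(10n)$ are nonnegative at $\tau$. The troublesome terms of the Frobenius sum then have the favorable sign. This suffices unless $\tau$ has small support. In that case we first cancel cycles of $\sigma$ against fixed points of $\tau$. Cancellation goes back to~\cite{LS08}; here we choose the cancelled cycles optimally, so that no multiplicity is lost.

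\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects known results. Sections~\ref{sec:pos} and~\ref{sec:small} treat targets with many fixed points. For the other targets, Section~\ref{sec:long} deals with the long cycles and Section~\ref{sec:plant} with the short ones. The theorems are proved in Section~\ref{sec:main}.

\section{Preliminaries from the Works of Frobenius, Roichman, Boccara, and Finner}\label{sec:prelim}

\subsection{Notation and the Frobenius formula}
We put $\ell=\log n$ and $(a)_j=a(a-1)\cdots(a-j+1)$. Asymptotic statements refer to $n\to\infty$ and are uniform in the permutations involved. The letter $c$ stands for positive constants. Permutations are composed from right to left, and $\|\cdot\|$ is the $L^2$ norm for the uniform measure.

A partition $\lambda\vdash n$ has $\cyc(\lambda)$ parts, of which $f_i(\lambda)$ equal $i$. Its class $C_\lambda$ has density $1/z_\lambda$, where $z_\lambda=\prod_i i^{f_i}f_i!\le n^{\cyc(\lambda)}$. Set $X_\lambda=z_\lambda 1_{C_\lambda}$, and
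\[
B_\tau(F,G)=\E_{x\sim S_n}[F(x)G(\tau x)],\qquad Y(\lambda,\lambda',\tau)=B_\tau(X_\lambda,X_{\lambda'}).
\]
We write $Y(\lambda,\tau)$ for $Y(\lambda,\lambda,\tau)$. Normal sets are closed under inversion, so $B_\tau(F,F)=2m_A(\tau)$ for $F=1_A/\mu(A)$. The target $\tau$ is always even; it fixes $t$ points and moves $s$ points.

Let $\chi_\Lambda$ be the irreducible character of shape $\Lambda$, and let $\hat\chi_\Lambda=\chi_\Lambda/\chi_\Lambda(1)$. The \emph{level} of $\Lambda\vdash n$ is $n$ minus the length of its longest row or column. For real class functions, the Frobenius formula reads
\begin{equation}\label{eq:frob}
B_\tau(F,G)=\sum_{\Lambda\vdash n}\langle F,\chi_\Lambda\rangle\langle G,\chi_\Lambda\rangle\hat\chi_\Lambda(\tau),
\qquad\text{and}\qquad\langle X_\lambda,\chi_\Lambda\rangle=\chi_\Lambda(\lambda).
\end{equation}

We use the notation of~\cite{Mac} for symmetric functions, so $\chi_\Lambda(\lambda)=\langle s_\Lambda,p_\lambda\rangle$. Let $\Omega=\exp(-\sum_{i\ge1}p_i/i)$, and let $g^+$ be the result of substituting $p_i+1$ for every $p_i$ in $g$. Expanding the Jacobi--Trudi determinant along its first row gives the following standard formula (see~\cite[I.5, Example 29]{Mac}). If $g$ is homogeneous of degree $|\Lambda|$, and $\bar\Lambda$ is $\Lambda$ without its first row, then
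\begin{equation}\label{eq:row}
\langle s_\Lambda,g\rangle=\langle s_{\bar\Lambda},\Omega g^+\rangle.
\end{equation}

\subsection{Three estimates}
Roichman~\cite{Roi} proved that there are $b_0>0$ and $0<q_0<1$ such that $|\hat\chi_\Lambda(\pi)|\le\max(1-d/n,q_0)^{b_0s}$ whenever $n>4$, the shape $\Lambda$ has level $d$, and $\pi\in S_n$ moves $s$ points. Hence
\begin{equation}\label{eq:roi}
|\hat\chi_\Lambda(\pi)|\le e^{-cds/n}.
\end{equation}

\begin{lem}[\cite{Boc,Zag}]\label{lem:zag}
We have $Y((n),\tau)\ge 2n/(s+2)$.
\end{lem}
\begin{proof}
Boccara's formula states that $Y((n),\tau)=n\int_0^1\prod_a(u^a-(u-1)^a)\,du$, where $a$ runs over the cycle lengths of $\tau$. As $\tau$ is even, the integrand is symmetric about $1/2$. For $u\ge1/2$ and $a\ge2$, the factor is at least $(2u-1)^{a/2}$.
\end{proof}

Finally, we use Finner's inequality~\cite{Fin} in the following form. If $g_1,\dots,g_j\ge0$ are functions of independent random variables, and each variable occurs in at most two of them, then $\E\prod_i g_i\le\prod_i(\E g_i^2)^{1/2}$.

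\section{From Schur positivity to targets with many fixed points}\label{sec:pos}

\begin{lem}\label{lem:pos}
If $\Lambda\vdash n$ has level at most $t^2/(10n)$, then $\chi_\Lambda(\tau)\ge0$.
\end{lem}
\begin{proof}
As $\tau$ is even, we may transpose $\Lambda$ and assume that $|\bar\Lambda|\le t^2/(10n)$. We may also assume $|\bar\Lambda|\ge1$, so that $t\ge10$. Write $g\succeq g'$ if $g-g'$ is a nonnegative combination of Schur functions. Such combinations are closed under products. Let $\Phi=\Omega\prod_a(1+p_a)$, the product being over the cycles of $\tau$, and let $\Phi_d$ be its part of degree $d$. By~\eqref{eq:row}, it suffices to prove
\[
\Phi_d\succeq Rp_1\Phi_{d-1}\quad\text{for }1\le d\le t^2/(10n),\qquad\text{where }R=5n/t.
\]
Logarithmic differentiation with respect to the grading gives
\[
d\Phi_d=\sum_{j=1}^d\gamma_j\Phi_{d-j},\qquad\text{where}\qquad\sum_j\gamma_j=-\sum_ip_i+\sum_a\frac{ap_a}{1+p_a}
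\]
and $\gamma_j$ has degree $j$. We have $\gamma_1=(t-1)p_1$. The power sum coefficients of $\gamma_j$ have total absolute value at most $n+1$. Also $p_1^j\pm p_\rho\succeq0$ for $\rho\vdash j$, because $|\chi(\rho)|\le\chi(1)$. Thus $\gamma_j\succeq-(n+1)p_1^j$. By induction, $\Phi_{d-j}\succeq0$ and $p_1^j\Phi_{d-j}\preceq R^{1-j}p_1\Phi_{d-1}$. Therefore
\[
d\Phi_d\succeq\Big(t-1-\frac{n+1}{R-1}\Big)p_1\Phi_{d-1}\succeq\frac t2\,p_1\Phi_{d-1}.
\]
Since $t/(2d)\ge R$, this completes the induction.
\end{proof}

\begin{prop}\label{prop:many}
Let $F$ be a real class function of mean $1$ that is supported on one coset of $A_n$. Then $B_\tau(F,F)\ge2-\|F\|^2e^{-cst^2/n^2}$.
\end{prop}
\begin{proof}
In~\eqref{eq:frob}, the two linear characters contribute $2$. The other terms of level at most $t^2/(10n)$ are nonnegative. Bound the rest by~\eqref{eq:roi} and Parseval's identity.
\end{proof}

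\section{Targets of small support}\label{sec:small}

In this section we prove the following.

\begin{prop}\label{prop:small}
If $\cyc(\lambda)\le n/\ell^{30}$ and $s\le n/(2\ell)$, then $Y(\lambda,\tau)\ge2-o(1)$.
\end{prop}

\subsection{Two character bounds}
Let $p(\Lambda)$ be the probability that two independent uniform boxes of $\Lambda$ share a row or a column. Our first bound starts from the Young symmetrizer, as do the bounds of F\'eray and \'Sniady~\cite{FS}.

\begin{lem}\label{lem:young}
For every $\eta>0$ there is $\delta>0$ such that if $\Lambda\vdash N$ and $\tau\in S_N$ moves $s$ points, with $1/\delta\le s\le\delta N$, then $|\hat\chi_\Lambda(\tau)|\le(p(\Lambda)+\eta)^{s/2}$.
\end{lem}
\begin{proof}
Let $S_N$ act on the boxes of $\Lambda$. The Young symmetrizer is $\sum\sgn(b)ab$, where $a$ preserves the rows and $b$ preserves the columns. Its coefficients lie in $\{0,\pm1\}$, and the average of its conjugates is $\sum_g\hat\chi_\Lambda(g)g$. So $|\hat\chi_\Lambda(\tau)|$ is at most the probability that $\tau$ has the form $ab$ when its moved points are placed in random distinct boxes. At the cost of a factor $(1-\delta)^{-s}$, we may estimate the events below for independent boxes.

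If $\tau=ab$, then $b(v)$ lies in the column of $v$ and in the row of $\tau v$. In particular, $b$ fixes every fixed point of $\tau$. Call a moved point $v$ \emph{exceptional} if $v$ and $\tau v$ share neither a row nor a column. Then $v,\tau v,b(v)$ are three distinct moved points, and the first two boxes determine the third. Each such triple meets at most six others.

Fix a small $\beta>0$. If at least $\beta s$ points are exceptional, there are $j=\lceil\beta s/7\rceil$ disjoint triples of this kind. This has probability at most $\binom sj(s/N)^j\le2^s\delta^{\beta s/7}$. Otherwise there are at most $(e/\beta)^{\beta s}$ choices for the exceptional set. For each choice, Finner's inequality shows that the other points are unexceptional with probability at most $p(\Lambda)^{(1-\beta)s/2}$. Hence
\[
|\hat\chi_\Lambda(\tau)|^{2/s}\le(1-\delta)^{-2}\,2^{2\delta}\max\big(4\delta^{2\beta/7},\,(e/\beta)^{2\beta}p(\Lambda)^{1-\beta}\big).
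\]
Now take $\beta$, and then $\delta$, sufficiently small.
\end{proof}

A \emph{peeling} of a diagram deletes, $h$ times in succession, the current first row or first column. Its \emph{pattern} records the direction and the length of each deleted piece.

\begin{lem}\label{lem:peel}
Let $\nu\vdash N$, and fix a pattern with $h$ steps that leaves $d$ boxes. Summing over the $\Lambda\vdash N$ that admit this pattern, we have
\[
\sum_\Lambda\chi_\Lambda(\nu)^2\le(eN)^{4h^2}\big(2(h+1)^2\big)^{\cyc(\nu)}\max_J z_J,
\]
where $J$ runs over the sub-multisets of $\nu$ with sum at most $d$.
\end{lem}
\begin{proof}
Apply~\eqref{eq:row} $h$ times, transposing when a column is deleted. This gives one function $g$ of degree $d$ with $\chi_\Lambda(\nu)=\langle s_\kappa,g\rangle$, where $\kappa$ is the remaining diagram. As $\kappa$ determines $\Lambda$, our sum is at most $\langle g,g\rangle$.

Transposition changes only the signs of power sum coefficients, and $\sum_{i\le N}1/i\le\log(eN)$. By induction on $h$, the absolute values of the power sum coefficients of $g$ are therefore bounded by the coefficients of
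\[
(eN)^{h^2}\exp\Big(h\sum_{i\le N}p_i/i\Big)\prod_{a\in\nu}(p_a+h).
\]
The product is a combination of the $p_J$ with total coefficient $(h+1)^{\cyc(\nu)}$. The part of degree $j\le N$ of the exponential is $g_j=\sum_{\rho\vdash j}h^{\cyc(\rho)}p_\rho/z_\rho$. Since $z_{\rho\cup J}\le2^{\cyc(\rho)+\cyc(J)}z_\rho z_J$, we get
\[
\langle p_Jg_j,p_Jg_j\rangle\le2^{\cyc(\nu)}z_J\sum_{\rho\vdash j}\frac{(2h^2)^{\cyc(\rho)}}{z_\rho}\le2^{\cyc(\nu)}z_J(N+1)^{2h^2}.
\]
The lemma follows from the triangle inequality.
\end{proof}

\subsection{Classes with boundedly many cycles}
For a fixed $x\in C_\nu$ and a uniformly random conjugate $\tau'$ of $\tau$, we have
\begin{equation}\label{eq:return}
Y(\nu,\tau)=z_\nu\Pr[\tau'x\in C_\nu].
\end{equation}

\begin{lem}\label{lem:bounded}
Fix $\eta>0$. Suppose that all parts of $\nu\vdash N$ are at least $\eta N$, that $s\to\infty$, and that $s=O(\log N)$. Then $Y(\nu,\tau)\ge cN/s$ for large $N$, where $c=c(\eta)>0$.
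\end{lem}
\begin{proof}
Let $j=\cyc(\nu)\le1/\eta$. Writing each nontrivial cycle in the form $(v_a\,v_{a-1})\cdots(v_2\,v_1)$, we express $\tau'$ as a product of an even number $M\ge s/2$ of transpositions. We multiply $x$ by them one at a time, choosing each new point uniformly among the unused points. The second point of a transposition is always new. Its first point is either new or the second point of the preceding transposition.

With probability at least $c$, each of the first $j-1$ transpositions joins two cycles, so that we reach an $N$-cycle.

The next $M-2j$ transpositions form an even permutation. A uniform conjugate of it takes our $N$-cycle to an $N$-cycle with probability at least $2/(s+2)$, by Lemma~\ref{lem:zag} and~\eqref{eq:return}. By rotational symmetry, prescribing its first point does not change this probability. Forbidding the $O(1)$ used points changes it by $O(s/N)$. So with probability at least $1/s$ we again have an $N$-cycle.

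There remain $j+1$ transpositions. Label the points $0,\dots,N-1$ along the cycle, so that the next transposition has first point $0$. Put $w=\lfloor\eta N/(j+4)\rfloor$, and consider the following choices. The second point is taken in $[N-2w,N-w]$, which splits off a cycle of length between $w$ and $2w$. The following transposition joins a point of that cycle to a point $u\in[w,2w]$. The result is an $N$-cycle that maps $v$ to $v+1$ for $u\le v<N-2w-1$. For the $i$th of the last $j-1$ transpositions, let $v$ be the preceding second point. Its first point $v'$ is $v$ or, if new, is taken in $(v,v+w]$. Its second point is taken to be $v'+\nu_i$, which splits off a cycle of length $\nu_i$. All these labels are below $N-2w-1$, since $\nu_j\ge(j+4)w$.

The final permutation has type $\nu$. Each newly chosen point takes any given value in at most a fraction $1/w$ of the choices, so only a fraction $O(s/N)$ of the choices meet an earlier point. Exactly $j-1$ points were forced. Hence this stage succeeds with probability at least $cN^{1-j}$. As $z_\nu\ge(\eta N)^j$, the lemma follows from~\eqref{eq:return}.
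\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}
If $\tau=1$ then $Y(\lambda,\tau)=z_\lambda\ge2$, so let $s\ge3$.

\medskip\noindent\emph{Step 1: Cancelling cycles.} Among the sub-multisets $\nu$ of $\lambda$ whose sum $N$ is at least $s$, choose one that maximizes $(N)_s/z_\nu$. We regard $\tau$ also as an element of $A_N$. Requiring the support of $\tau'$ in~\eqref{eq:return} to lie in the cycles that correspond to $\nu$ gives
\begin{equation}\label{eq:cancel}
Y(\lambda,\tau)\ge\frac{z_\lambda}{z_\nu}\cdot\frac{(N)_s}{(n)_s}\,Y(\nu,\tau)\ge Y(\nu,\tau).
\end{equation}

We claim that $N\ge\ell s$. Otherwise $N\le n/2$, so some part $a\ge\ell^{30}/2$ of $\lambda$ was left out of $\nu$. By maximality,
\[
(1+a/N)^s\le\frac{(N+a)_s}{(N)_s}\le\frac{z_{\nu\cup\{a\}}}{z_\nu}\le N+a.
\]
Hence $(1+\ell^{29}/(2s))^{s-1}\le N$. If $s<\ell^2$, the left side is at least $\ell^{29}/4>\ell s$. If $s\ge\ell^2$, it is at least $(1+\ell^2/s)^{s/2}\ge2^{\ell^2/2}>n$. Both are impossible, which proves the claim.

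Removing a part $a\le N/2$ from $\nu$ and using maximality again gives
\begin{equation}\label{eq:max}
af_a(\nu)\le\frac{(N)_s}{(N-a)_s}\le\exp\Big(\frac{sa}{N-s-a}\Big)\le e^{3sa/N}.
\end{equation}
Thus $f_1(\nu)\le1$. A part $2\le a\le N/2$ satisfies $a\ge N/(5s)$, and hence
\begin{equation}\label{eq:parts}
a\ge\frac N{3s}\log\frac N{5s}.
\end{equation}
In particular, $\cyc(\nu)\le2+o(s)$. Let $K_1$ be a large absolute constant.

\medskip\noindent\emph{Step 2: The case $s\ge K_1\log N$.} By~\eqref{eq:frob} and Lemma~\ref{lem:pos}, it suffices to show that the shapes $\Lambda\vdash N$ of level at least $N/11$ contribute $o(1)$ to $Y(\nu,\tau)$. Fix a small $\eta>0$. Peel such a shape for as long as its first row or column has length at least $\eta N$. This takes at most $1/\eta$ steps, so there are $N^{O(1)}$ patterns. Suppose that $\gamma N$ boxes remain. Apart from at most $1/\eta$ boxes, each row or column of $\Lambda$ is a deleted piece or is shorter than $\eta N$. Therefore
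\[
p(\Lambda)\le\varphi(\gamma)+2\eta+o(1),\qquad\text{where }\varphi(\gamma)=(1-\gamma)\min(10/11,1-\gamma).
\]
If $J\subseteq\nu$ has sum at most $\gamma N$, then
\[
z_J\le\prod_{a\in J}af_a(\nu)\le N^{1/\eta}e^{(1+3\eta)\gamma s}.
\]
Here we used~\eqref{eq:max} for $a\le\eta N$, and $af_a\le N$ for the other parts. By Lemmas~\ref{lem:young} and~\ref{lem:peel}, the contribution is at most
\[
N^{O(1)}e^{O(\cyc(\nu))}\max_{0\le\gamma\le1}\Big(e^{2(1+3\eta)\gamma}\big(\varphi(\gamma)+4\eta\big)\Big)^{s/2}
\]
in absolute value, with implied constants depending only on $\eta$. We have $e^{2\gamma}\varphi(\gamma)<1$ on $[0,1]$, because $\varphi(0)<1$ and $e^\gamma(1-\gamma)<1$ for $\gamma>0$. So for a small absolute $\eta$ the bound is $N^{O(1)}e^{-cs}$. This is $o(1)$ if $K_1$ is large enough.

\medskip\noindent\emph{Step 3: The case $s<K_1\log N$.} By~\eqref{eq:parts}, all parts other than $1$ are at least $N/(4K_1)$. If there are two such parts, then~\eqref{eq:max}, applied to the smaller one, shows that $s\ge c\log N$. If $1$ is a part, we delete it as in~\eqref{eq:cancel}, at the cost of a factor $1-s/N=1-o(1)$. Now apply Lemma~\ref{lem:zag} if one part is left, and Lemma~\ref{lem:bounded} otherwise.\qed

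\section{Restrictions of conjugacy classes with long cycles}\label{sec:long}

In this section and the next, $\lambda,\lambda'\vdash n$ are cycle types of the same sign, and
\begin{equation}\label{eq:hyp}
\cyc(\lambda),\cyc(\lambda')\le k\le2n/\ell^{30},\qquad t\le2\ell\sqrt{kn}.
\end{equation}
We view permutations and partial injections as sets of directed edges. The components of a partial injection are cycles and paths, and an isolated point counts as a path with no edges.

A part is \emph{short} if it is at most $L=\ell^3$. Let $\beta\vdash N$ and $\beta'\vdash N'$ consist of the other parts of $\lambda$ and $\lambda'$. A \emph{planting} $\phi$ of $\lambda$ assigns to each short part $a$ a sequence $(v_1,\dots,v_a)$ of points, with no point used twice. Equal parts are regarded as distinguishable. We identify $\phi$ with the union of the cycles $v_1\to\dots\to v_a\to v_1$ when we speak of its edges. Then $X_\lambda(x)=\sum_{\phi\subseteq x}X_\beta(x\setminus\phi)$.

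Given plantings $\phi,\phi'$ of $\lambda,\lambda'$, let $P$ be the set of edges forced on $x$ by the conditions $\phi\subseteq x$ and $\phi'\subseteq\tau x$. The edges forced on $\tau x$ are $P'=\{i\to\tau j:(i\to j)\in P\}$. Summing over the pairs for which $P$ is a partial injection, we have
\begin{equation}\label{eq:expand}
Y(\lambda,\lambda',\tau)=\sum_{(\phi,\phi')}\frac1{(n)_{|P|}}\,\E\big[X_\beta(x\setminus\phi)\,X_{\beta'}(\tau x\setminus\phi')\ \big|\ P\subseteq x\big].
\end{equation}

\begin{defn}
The pair $(\phi,\phi')$ is \emph{admissible} if the following hold. The set $P$ is a partial injection. The cycles of $P$ are exactly those of $\phi$, the cycles of $P'$ are exactly those of $\phi'$, and none of them consists entirely of fixed points of $\tau$. All other components of $P$ and $P'$ have at most $7$ edges.
\end{defn}

\begin{prop}\label{prop:complete}
For every admissible pair, the conditional expectation in~\eqref{eq:expand} is $2+o(1)$.
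\end{prop}

\subsection{Placing paths on long cycles}
Densities of restrictions along chains were studied in~\cite[Section 5]{KLS}. In~\cite[Section 3]{KLMS} they are expressed by counting embeddings, and a class with boundedly many cycles is compared with a single cycle, up to a constant factor. We need a much more accurate comparison.

\begin{lem}\label{lem:arcs}
Let all parts of $\beta\vdash N$ exceed $L$. Let $Q$ be a partial injection on $N$ points with $m$ edges, whose components are paths with at most $h$ edges, where $h\ge1$ and $hm\le N/50$. Then
\[
\Big|\frac{N-m}N\,\E[X_\beta(x)\mid Q\subseteq x]-1\Big|\le(1+2^{1-L/h})^N-1.
\]
\end{lem}
\begin{proof}
We may assume $m\ge1$. Let the nontrivial paths have $m_1,\dots,m_q$ edges, and put $m_I=\sum_{i\in I}m_i$. Define
\[
w_a(\emptyset)=1,\qquad w_a(I)=a\,(a-m_I-1)_{|I|-1}\quad\text{for }\emptyset\ne I\subseteq[q].
\]
The paths indexed by $I$ have $w_a(I)$ disjoint placements on an $a$-cycle if $m_I<a$, and none otherwise. Let $w$ be the number of disjoint placements of all $q$ paths on a fixed permutation of type $\beta$. Then $\E[X_\beta\mid Q\subseteq x]=(N)_m\,w/(N)_{m+q}$, so the quantity to be bounded is $|w/w_N([q])-1|$.

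In $\mathbb Q[y_1,\dots,y_q]/(y_1^2,\dots,y_q^2)$, let $\zeta$ solve $\zeta=1+\sum_iy_i\zeta^{-m_i}$, and write $y^I=\prod_{i\in I}y_i$. Lagrange inversion gives $\zeta^a=\sum_Iw_a(I)y^I$. (This is a form of the Rothe--Hagen identity.) Hence $w$ is the coefficient of $y^{[q]}$ in
\[
\prod_j\Big(\zeta^{\beta_j}-\sum_{I:\,m_I\ge\beta_j}w_{\beta_j}(I)y^I\Big).
\]
The term $\zeta^N$ contributes $w_N([q])$. Every other term is given by a nonempty set $J$ and disjoint sets $I_j$, $j\in J$, with $m_{I_j}\ge\beta_j$. With $I=\bigcup_j I_j$ and $\beta_J=\sum_{j\in J}\beta_j\le m_I$, it equals
\[
\pm\, w_{N-\beta_J}([q]\setminus I)\prod_{j\in J}w_{\beta_j}(I_j).
\]
Each of the $q$ factors of $w_N([q])$ is at least $N/2$. Comparing factor by factor,
\[
0\le\frac{w_{N-\beta_J}([q]\setminus I)}{w_N([q])}\le\Big(1+\frac{2m_I}N\Big)^q\Big(\frac2N\Big)^{|I|}\le\Big(\frac4N\Big)^{|I|}.
\]
If $|I_j|=i$, then $i\ge L/h$ and $|w_{\beta_j}(I_j)|\le(2hi)^i$. Finally,
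\[
\sum_{i\ge L/h}\binom qi(2hi)^i\Big(\frac4N\Big)^i\le\sum_{i\ge L/h}\Big(\frac{8ehq}N\Big)^i\le2^{1-L/h}.
\]
Summing over $J$ proves the lemma.
\end{proof}

\subsection{Contracting the paths}
Fix an admissible pair. Let $R$ be the set of points with no outgoing edge in $P$, or equivalently in $P'$, and put $r=|R|$. For $x\supseteq P$, let $\bar x\in\Sym(R)$ be the first return map to $R$. Then $x\mapsto\bar x$ is a bijection onto $\Sym(R)$, and the same holds for permutations containing $P'$. Moreover, $\overline{\tau x}=\pi\bar x$ for a fixed $\pi\in\Sym(R)$: to find $\pi(v)$, go to the start of the $P$-path ending at $v$, apply $\tau$, and go to the end of the $P'$-path starting there. Define functions on $\Sym(R)$ by
\[
F(\bar x)=X_\beta(x\setminus\phi),\qquad G(\overline{\tau x})=X_{\beta'}(\tau x\setminus\phi').
\]
We have to show that $B_\pi(F,G)=2+o(1)$. Replacing $\beta$ and $\beta'$ by single cycles gives the functions $F_0=\frac NrX_{(r)}$ and $G_0=\frac{N'}rX_{(r)}$.

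Let $V\subseteq R$ consist of the points that are isolated in both $P$ and $P'$. Then $n-|V|=O(kL)$, and $\pi$ has at most $t+O(kL)$ fixed points. Call a function \emph{symmetric} if it is invariant under conjugation by $\Sym(V)$. The functions $F,G,F_0,G_0$ are symmetric. Put
\[
b=\lceil\ell^2\rceil,\qquad D=\lfloor n/b^4\rfloor,\qquad u=\lceil11n/b\rceil,
\]
and fix $U\subseteq V$ with $|V\setminus U|=u$. For a subgroup $H$, let $\Pi_Hf(y)=\E_{g\sim H}f(gy)$. Let $f^\lo$ be the projection of $f$ to the isotypic components of $\Sym(R)$ whose first row has length at least $r-D$. Let $f^\hi$ be its projection to those of level greater than $D$. Both projections commute with translations and preserve symmetry.

\begin{lem}\label{lem:noise}
For large $n$, both $\|\Pi_{\Sym(U)}(F-F_0)\|$ and $\|\Pi_{\Sym(U)}(G-G_0)\|$ are at most $n^{-3}$.
\end{lem}
\begin{proof}
We treat $F$; the proof for $G$ is the same. Let $x\supseteq P$ be uniform, and let $Q$ consist of the edges of $x\setminus\phi$ with target outside $U$. Both $Q$ and $W=R\setminus U$ have size at most $12n/b$. The value of $\Pi_{\Sym(U)}(F-F_0)$ at $\bar x$ is the average of $X_\beta-X_{(N)}$ over the permutations containing $Q$. It vanishes if $Q$ has a cycle of length at most $L$, so assume that there is no such cycle.

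Put $M=\lceil\ell\rceil$ and $h_0=8(M+1)$. Let $j$ be the sum of $\lfloor a/h_0\rfloor$ over the components of $Q$, where $a$ is the number of edges in the component. If $j=0$, Lemma~\ref{lem:arcs} shows that the average is at most $n^{-10}$ in absolute value. In general, deleting $j$ suitable edges leaves paths with at most $2h_0$ edges. For these, the averages of $X_\beta$ and $X_{(N)}$ are at most $2$ by Lemma~\ref{lem:arcs}. Restoring the edges multiplies each average by at most $n^j$.

It remains to bound the probability of a given value $j\ge1$. In that case $Q$ contains $j$ edge-disjoint paths with $h_0$ edges. By admissibility, each has at least $M+1$ edges outside $P$. The sources of $M$ successive such edges, starting with the second, are points $v_1,\dots,v_M\in W$ with $\bar x(v_i)=v_{i+1}$. All $jM$ points are distinct. So the probability is at most
\[
\frac{|W|^{jM}}{(r)_{j(M-1)}}\le\big(r\,(2|W|/r)^M\big)^j\le n^{-10j}
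\]
if $jM\le|W|$, and it is zero otherwise. The squared norm is therefore at most $n^{-20}+\sum_{j\ge1}4n^{2j}n^{-10j}\le n^{-6}$.
\end{proof}

\subsection{Averaging over an abelian subgroup}

\begin{lem}\label{lem:coset}
There are subgroups $T,T'\le\Sym(V)$ such that for all symmetric $f,g$ and for $H\in\{T,T'\}$:
\begin{enumerate}
\item $B_\pi(f,g)=B_\pi(\Pi_Tf,\Pi_{T'}g)$;
\item $\|\Pi_Hf^\lo\|\le\|\Pi_{\Sym(U)}f\|$;
\item $\|\Pi_Hf^\hi\|\le e^{-cD}\|f\|$.
\end{enumerate}
\end{lem}
\begin{proof}
Each cycle of $\pi$ of length between $2$ and $2b$ is a \emph{closed strand}. Cut each longer cycle into paths of between $b$ and $2b$ points, the \emph{open strands}. Discard the strands that are not contained in $V$. Group the others into \emph{bundles} of $b$ strands of the same kind and length, discarding fewer than $b$ strands of each kind and length. A bundle consists of columns $V_1,\dots,V_j$, each identified with $\mathbb Z_b$. The permutation $\pi$ maps $V_i$ to $V_{i+1}$, preserving labels, and does so cyclically if the bundle is closed.

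Let $\gamma\in\Sym(V)$ shift each column $V_i$ by an independent uniform $a_i\in\mathbb Z_b$, except that $a_1=a_j=0$ in open bundles. Then $\pi^{-1}\gamma\pi\gamma^{-1}$ shifts $V_i$ by $a_{i+1}-a_i$, and fixes the last column of an open bundle. It is therefore uniform in a group $T$, which is a direct product over the bundles. Each factor consists of all shifts with sum zero, of $V_1,\dots,V_j$ for a closed bundle and of $V_1,\dots,V_{j-1}$ for an open one. The group $T'=\pi T\pi^{-1}$ has the same description, with $V_2,\dots,V_j$ in the open case. By symmetry, $B_\pi(f,g)=B_{\gamma\pi\gamma^{-1}}(f,g)$. Averaging over $\gamma$ gives $B_\pi(\Pi_Tf,g)$. As $\Pi_Tf$ is $T$-invariant, this equals $B_\pi(\Pi_Tf,\Pi_{T'}g)$, which proves~(1).

Each factor of $H$ acts on between $2$ and $2b$ columns, transitively on each. The number of points of $V$ outside these columns is at most $n/b+t+O(bkL+b^3)\le2n/b$.

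Put $v=|V|$. For symmetric $f$, the function $\gamma\mapsto\E_y[f(y)f(\gamma y)]$ is a class function on $\Sym(V)$. It equals $\sum_{\kappa\vdash v}\|f_\kappa\|^2\hat\chi_\kappa(\gamma)$, where $f_\kappa$ is the $\kappa$-isotypic part of $f$ under left translation. So for every $H_1\le\Sym(V)$,
\begin{equation}\label{eq:inv}
\|\Pi_{H_1}f\|^2=\sum_{\kappa\vdash v}\|f_\kappa\|^2\,\frac{\dim\kappa^{H_1}}{\dim\kappa},
\end{equation}
where $\kappa^{H_1}$ is the space of $H_1$-invariant vectors.

By the branching rule, the shapes that occur in $f^\lo$ have the form $\kappa=(v-d,\bar\kappa)$ with $d\le D$. Counting standard tableaux of shape $\kappa/(v-u)$ gives $\dim\kappa^{\Sym(U)}=\binom ud\dim\bar\kappa$. Since $\kappa$ occurs in the representation induced from $1\otimes\bar\kappa$ on $S_{v-d}\times S_d$, we have $\dim\kappa^H\le o_d\dim\bar\kappa$, where $o_d$ is the number of $H$-orbits on $d$-subsets of $V$. Let $0<y\le1/(2b^3)$. The generating function for the orbits of a factor with $j$ columns is at most $1+jy+(jby)^2\le1+2jy$. Hence
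\[
\sum_do_dy^d\le(1+y)^{2n/b}e^{2yn/b}\le e^{4yn/b}.
\]
For $1\le d\le D$, take $y=db/(4n)$ to get $o_d\le(4en/(bd))^d\le(u/d)^d\le\binom ud$. Now~\eqref{eq:inv} gives $\|\Pi_Hf^\lo\|\le\|\Pi_{\Sym(U)}f^\lo\|\le\|\Pi_{\Sym(U)}f\|$, which is~(2).

The shapes that occur in $f^\hi$ have level at least $D-(r-v)\ge D/2$. The bundles are independent and have at most $2b^2$ points each. So by Hoeffding's inequality, a uniform $\gamma\in H$ moves at least $v/2$ points with probability at least $1-e^{-cn/b^2}$. By~\eqref{eq:roi}, $\dim\kappa^H/\dim\kappa=\E_\gamma\hat\chi_\kappa(\gamma)\le e^{-cD}$. This proves~(3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
The function $F$ is supported on permutations of sign $\varepsilon=(-1)^{r-\cyc(\beta)}$. Therefore $F=F^\lo+\varepsilon\sgn\cdot F^\lo+F^\hi$. The same holds for $G$, with $\varepsilon'=(-1)^{r-\cyc(\beta')}$. Comparing the numbers of cycles of $x$ and $\tau x$ shows that $\sgn\pi=(-1)^{\cyc(\phi)+\cyc(\phi')}$. This equals $\varepsilon\varepsilon'$, because $\lambda$ and $\lambda'$ have the same sign. By orthogonality,
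\[
B_\pi(F,G)=2B_\pi(F^\lo,G^\lo)+B_\pi(F^\hi,G^\hi).
\]
By Lemma~\ref{lem:coset}, the last term is at most $e^{-cD}n^{2k}=o(1)$ in absolute value. Since $\|F_0\|,\|G_0\|\le2\sqrt n$, Lemmas~\ref{lem:noise} and~\ref{lem:coset} and the Cauchy--Schwarz inequality give $B_\pi(F^\lo,G^\lo)=B_\pi(F_0^\lo,G_0^\lo)+o(1)$. As $X_{(r)}=\sum_d(-1)^d\chi_{(r-d,1^d)}$, formula~\eqref{eq:frob} yields
\[
B_\pi(F_0^\lo,G_0^\lo)=\frac{NN'}{r^2}\sum_{d=0}^D\hat\chi_{(r-d,1^d)}(\pi).
\]
The prefactor is $1+o(1)$, and by~\eqref{eq:roi} the $d$th term is at most $e^{-cd}$ in absolute value. For fixed $d\ge1$, formula~\eqref{eq:row} expresses $\chi_{(r-d,1^d)}(\pi)$ as a fixed polynomial in the cycle counts $f_i(\pi)$, of degree at most $d$ when $f_i$ has weight $i$. Since $f_i(\pi)=o(r^i)$ for every $i$, this value is $o(r^d)$, whereas the dimension is $\binom{r-1}d$. So the sum is $1+o(1)$.
\end{proof}

\section{Planting the short cycles}\label{sec:plant}

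We keep the assumptions~\eqref{eq:hyp}. Write $f_i=f_i(\lambda)$, $f_i'=f_i(\lambda')$, $\theta=t/n$, and
\[
\Delta(\lambda,\lambda')=\tfrac12(f_1+f_1')^2+2f_2f_1'+2f_2'f_1.
\]
Always $\Delta=O(k^2)$. If $f_1=f_1'$ and $f_2=f_2'$, then
\begin{equation}\label{eq:delta}
\Delta=2f_1^2+4f_1f_2\le2k^2.
\end{equation}

\begin{prop}\label{prop:plant}
The sum of $1/(n)_{|P|}$ over the admissible pairs is at least
\[
\exp\Big(-\frac{\Delta(\lambda,\lambda')+o(k^2)}n-O\big((f_1+f_1')\theta+(f_2+f_2')\theta^2\big)-o(1)\Big).
\]
\end{prop}
\begin{proof}
Put $\delta=k/n$, $\rho=L\delta$, and $\xi=\theta+\rho$. By~\eqref{eq:hyp}, $\xi=O(\ell\sqrt\delta)$, and so
\begin{equation}\label{eq:negl}
L^3\xi=o(1),\qquad L^2\rho\xi=o(\delta),\qquad L^3\xi^3=o(\delta).
\end{equation}
We insert the cycles of $\phi$ and $\phi'$ one at a time, beginning with all the loops, and keep the partial pair admissible. In this proof $\phi,\phi',P,P'$ refer to the current state, and $r=n-|P|=(1-o(1))n$. A step that adds $j$ edges to $P$ has \emph{weight} $1/(r)_j$. The product of the weights is then the final value of $1/(n)_{|P|}$. We describe the insertion of an $a$-cycle into $\phi$. For $\phi'$, exchange $P$ with $P'$ and $\tau$ with $\tau^{-1}$.

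Let $S,S'$ be the point sets of $\phi,\phi'$. A \emph{position} is an element of the disjoint union $S\sqcup S'$. A position at the point $v$ is \emph{crowded} if $\tau v=v$, or if there is another position at $\tau^jv$ for some $|j|\le2$. Let $\psi$ be the number of crowded positions. An edge on a path of $P'$ has its source in $S$ and its target in $\tau S$. So an interior point of such a path lies in $S\cap\tau S$ and is crowded. Thus at most $\psi$ paths of $P'$ have two or more edges, and the same holds for $P$.

\medskip\noindent\emph{Step 1: The candidates.} A \emph{free} candidate is a sequence $(v_1,\dots,v_a)$ of distinct isolated points of $P$. It adds $a$ edges. For $a\ge2$, an \emph{attached} candidate is any of the $a$ rotations of a sequence $(v_1,\dots,v_a)$ in which $v_1\to v_2$ is a one-edge path of $P$ and $v_3,\dots,v_a$ are distinct isolated points. It adds $a-1$ edges.

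Among the $r$ paths of $P$, let $q_0$ and $q_1$ be the proportions with no edge and with one edge. Then $1-q_0\le|S'|/r=O(\rho)$ and $1-q_0-q_1\le\psi/r$. For $a=1$ the candidates have total weight $q_0\ge1-|S'|/r$. For $a\ge2$ their total weight is at least
\[
q_0^a+aq_1q_0^{a-2}-O(L^2/n)\ge1-O(L\psi/n+L^2\rho^2+L^2/n).
\]
The attached candidates have total weight $O(L\rho)$.

\medskip\noindent\emph{Step 2: Discarding free candidates.} Every candidate adds one cycle to $P$ and lengthens no path of $P$. We must control its new edges $v_i\to\tau v_{i+1}$ in $P'$, with indices modulo $a$. For $v$ isolated in $P$, let $\iota(v)$ be the end of the $P'$-path that starts at $\tau v$. Discard a free candidate in each of the following cases:
\begin{itemize}
\item[(i)] some $v_i$ or $\tau v_i$ is an endpoint of a $P'$-path with at least two edges;
\item[(ii)] $\iota(v_i)=v_j$ for some $i\ne j$;
\item[(iii)] $\iota(v_i)=v_i$ for at least $\min(a,3)$ indices $i$.
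\end{itemize}
For a surviving candidate, the new edge into $\tau v_i$ leads on to a new edge only if $\iota(v_i)=v_i$. So no cycle is created in $P'$. Each new path has at most three new edges and four old ones. A point $v_i$ fixed by $\tau$ satisfies $\iota(v_i)=v_i$, so not all the $v_i$ are fixed by $\tau$. Hence admissibility is preserved.

Cases (i) and (ii) have weight $O(L\psi/n+L^2/n)$. At most $t+|S|$ points satisfy $\iota(v)=v$. So case (iii) has weight at most $(t+|S|)/r$ for $a=1$, weight $O(\theta^2+\rho\xi)$ for $a=2$, and weight $O(L^3\xi^3)$ for $a\ge3$.

\medskip\noindent\emph{Step 3: Discarding attached candidates.} The old edge $v_1\to v_2$ comes from an edge $v_1\to\tau v_2$ of $\phi'$. Discard the candidate in each of the following cases:
\begin{itemize}
\item[(iv)] one of the positions $v_1,\tau v_2\in S'$ is crowded before the insertion;
\item[(v)] $a=2$, and $v_1\to\tau v_2$ is a loop of $\phi'$;
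\item[(vi)] one of the new positions $v_3,\dots,v_a$ is crowded after the insertion.
\end{itemize}
For a surviving candidate, the sources $v_2,\dots,v_a$ of the new edges of $P'$ lie outside $\tau S$, and their targets lie outside $S$. So all these points were isolated in $P'$. By (vi), the only possible coincidence between a new source and a new target is $v_2=\tau v_1$. For $a\ge3$ it creates a path with two edges. For $a=2$ it would give $\tau v_2=\tau^2v_1$, which (iv) and (v) exclude. Also $\tau v_1\ne v_1$ by (iv). Hence admissibility is preserved. The three cases have weights $O(L\psi/n)$, at most $2f_1'/r$, and $O(L\rho\cdot L\xi)$, respectively.

\medskip\noindent\emph{Step 4: Summing the losses.} By~\eqref{eq:negl}, the total weight $Z$ of the survivors satisfies
\[
1-Z\le O(L\psi/n+L^2/n)+o(\delta)+
\begin{cases}
(|S|+|S'|)/r+O(\theta)&\text{if }a=1,\\
2f_1'/r+O(\theta^2)&\text{if }a=2,\\
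0&\text{if }a\ge3.
\end{cases}
\]
Call the right side $\varepsilon$. Since $\psi\le2kL$, we always have $\varepsilon=o(1)$, and so $\log Z\ge-(1+o(1))\varepsilon$.

Run the process at random, choosing each survivor with probability proportional to its weight. Distinct runs give distinct pairs. So the sum in the proposition is at least $\E\prod Z$, the product being over the steps. By Jensen's inequality, this is at least $\exp(-(1+o(1))\sum\E\varepsilon)$.

A step increases $\psi$ by $O(L)$, and only if some new position is crowded. This happens with probability $O(L\xi)$. There are at most $2k$ steps, so $\E\psi=O(kL^2\xi)$ throughout, and $\E[L\psi/n]=o(\delta)$. While the loops are inserted, $|S|+|S'|$ takes the values $0,1,\dots,f_1+f_1'-1$. Consequently
\[
\sum\E\varepsilon\le\frac{\Delta(\lambda,\lambda')+o(k^2)}n+O\big((f_1+f_1')\theta+(f_2+f_2')\theta^2\big)+O(kL^2/n).
\]
Finally, $kL^2/n\le k^2/(n\ell)+L^4\ell/n=o(k^2/n)+o(1)$.
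\end{proof}

\section{Proof of Theorems~\ref{thm:cycles} and~\ref{thm:size}}\label{sec:main}

\subsection{Compensating for the fixed points of the target}
The terms involving $\theta$ in Proposition~\ref{prop:plant} arise because we forbade short cycles inside the fixed set of $\tau$. When these terms matter, allowing such cycles gains more than was lost. Put $\omega(\lambda)=\max(f_1\theta,f_2\theta^2)$. Call $\lambda$ \emph{light} if $\omega(\lambda)\le1/\ell$, and \emph{heavy} otherwise.

\begin{lem}\label{lem:few}
Let $\lambda,\lambda'\vdash n$ have the same sign and at most $k\le n/\ell^{30}$ parts, and let $t\le\ell\sqrt{kn}$. Then
\[
Y(\lambda,\lambda',\tau)\ge\Gamma\cdot e^{-(\Delta(\lambda,\lambda')+o(k^2))/n},
\]
where $\Gamma=2-o(1)$ if both types are light, and $\Gamma=\ell^{11}$ if $\lambda$ is heavy and $\frac12\le(f_i+1)/(f_i'+1)\le2$ for $i=1,2$.
\end{lem}
\begin{proof}
Let $Y^*$ be the contribution to $Y$ of those $x$ that have no cycle of length $1$ or $2$ inside the fixed set of $\tau$. The admissible pairs in~\eqref{eq:expand} count only such $x$. By Proposition~\ref{prop:complete}, $Y^*$ is at least $2-o(1)$ times the bound of Proposition~\ref{prop:plant}. This settles the light case.

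In the heavy case, choose $i\in\{1,2\}$ with $\omega=\omega(\lambda)=f_i\theta^i$, and let $j=\lceil\omega\rceil$. Delete $j$ parts equal to $i$ from $\lambda$ and $\lambda'$, and delete $ij$ fixed points from $\tau$. Call the results $\lambda_-,\lambda_-',\tau_-$. Counting the $x$ that have exactly $j$ cycles of length $i$ inside the fixed set gives
\[
Y(\lambda,\lambda',\tau)\ge\frac{(f_i)_j(f_i')_j\,i^j}{j!}\cdot\frac{(t)_{ij}}{(n)_{ij}}\cdot Y^*(\lambda_-,\lambda_-',\tau_-).
\]
Since $\theta\le\ell^{-14}$ and $k\theta\ge f_i\theta>1/\ell$, we have $f_i\ge\ell^{13}$ and $t\ge\ell^{29}$. It follows that $j=o(f_i)$ and $j=o(t)$. So the deletion is possible, and the new triple satisfies~\eqref{eq:hyp}. The factor in front of $Y^*$ is at least $(cf_i\omega/j)^j\ge(c\ell^{12})^j$. The terms involving $\theta$ in Proposition~\ref{prop:plant} cost only $e^{-O(j)}$, and $\Delta$ does not increase. As $j\ge1$, the lemma follows.
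\end{proof}

\subsection{Proving Theorem~\ref{thm:cycles}}

\begin{proof}[Proof of the lower bound]
Let $\sigma$ have type $\lambda$, so that $2m_C(\tau)=Y(\lambda,\tau)$. If $t\le\ell\sqrt{kn}$, apply Lemma~\ref{lem:few} with $\lambda'=\lambda$, together with~\eqref{eq:delta}. If $s\le n/(2\ell)$, apply Proposition~\ref{prop:small}. In the remaining case one of $s,t$ is at least $n/2$, and so $st^2/n^2\ge k\ell^2/2$. Since $\|X_\lambda\|^2=z_\lambda\le n^k$, Proposition~\ref{prop:many} gives $Y(\lambda,\tau)\ge2-o(1)$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $f=k-1$ and $\lambda=\lambda'=(n-f,1^f)$. Let $\tau$ consist of $2$-cycles, together with one cycle of length $5$, $4$, or $3$ if $n\equiv1$, $2$, or $3\pmod 4$, respectively. Then $\tau$ is even and has no fixed points.

Consider a pair that contributes to~\eqref{eq:expand}. The edges of $P$ and $P'$ stay inside cycles of $\tau$, so their components have at most five points. All cycles of $x$ and $\tau x$ of that size are planted fixed points. Hence the pair is admissible. No point is fixed by both $x$ and $\tau x$, so $|P|=2f$.

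A $2$-cycle $\{v,\tau v\}$ of $\tau$ contains at most one planted point. Indeed, if one of $x,\tau x$ fixed both points, then the other would have a $2$-cycle. And if $x$ fixes $v$, then $\tau x$ fixes neither point. So after $j$ planted points have been chosen, there are at most $n-2j+10$ choices for the next. By Proposition~\ref{prop:complete},
\[
Y(\lambda,\tau)\le(2+o(1))\prod_{j=0}^{2f-1}\frac{n-2j+10}{n-j}\le(2+o(1))\,e^{-2k^2/n+O(k/n)}.
\]
As $k/n\to0$, this is the required bound.
\end{proof}

\subsection{Proving Theorem~\ref{thm:size}}

\begin{proof}
Put $k=\lceil(1+\ell^{-1/2})n^\alpha/(\alpha\ell)\rceil$. The number of cycles of a uniform permutation is a sum of independent Bernoulli variables with means $1,1/2,\dots,1/n$. So it exceeds $k$ with probability at most $(1+\ell)^k/k!=o(e^{-n^\alpha})$. Let $\lambda,\lambda'$ be the types of two independent uniform elements of $A$. Then
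\[
2m_A(\tau)=\E\,Y(\lambda,\lambda',\tau).
\]
Each type has at most $k$ parts with probability $1-o(1)$. We condition on this, losing a factor $1-o(1)$.

Suppose first that $t\le\ell\sqrt{kn}$ and $\alpha>1/2$. Some value of $(f_1,f_2)$ has probability at least $n^{-2}$. Keep only the pairs in which both types have this value. By Lemma~\ref{lem:few} and~\eqref{eq:delta}, $m_A(\tau)\ge n^{-5}e^{-(2+o(1))k^2/n}$. This suffices, as $\ell=o(k^2/n)$.

Next let $t\le\ell\sqrt{kn}$ and $\alpha\le1/2$, so that $k^2=o(n)$. If the heavy types have probability at most $1/\ell$, the light pairs give $m_A(\tau)\ge1-o(1)$. Otherwise, sort the heavy types by the dyadic intervals that contain $f_1+1$ and $f_2+1$. One cell has probability at least $c\ell^{-3}$, and its pairs give $m_A(\tau)\ge c\ell^{-6}\ell^{11}\ge1$.

Now let $t>\ell\sqrt{kn}$ and $s\ge Kn^\alpha$. Then $st^2/n^2\ge\min(k\ell^2/2,s/4)\ge Kn^\alpha/4$. Apply Proposition~\ref{prop:many} to $F=1_A/\mu(A)$, which has $\|F\|^2\le e^{n^\alpha}$. For a large absolute $K$, it gives $m_A(\tau)\ge1-o(1)$.

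For arbitrary $\tau$, recall that $n$ has at most $e^{3\sqrt n}$ partitions. So there is a type that equals both $\lambda$ and $\lambda'$ with probability at least $e^{-6\sqrt n}$, and we apply Theorem~\ref{thm:cycles} to it. If $\alpha>3/4$, then $\sqrt n=o(k^2/n)$ and the extra factor is absorbed.

Finally, for $k'=\lfloor n^\alpha/(\alpha\ell)\rfloor$ and large $n$, the class of type $(n-k'+1,1^{k'-1})$ has density at least $1/(n\cdot k'!)\ge e^{-n^\alpha}$. The upper bound in Theorem~\ref{thm:cycles} was proved for this class and a target that moves every point. So the constant $2$ cannot be lowered when $\alpha>1/2$.
\end{proof}

\end{document}
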